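\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\title{Algebraic curves and the $k$-edge graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-edge graph} of a set of $n$ points in the plane joins two points when exactly $k$ points lie below their line. Leroux and Rademacher asked how many times an algebraic curve of degree $r$ can intersect this graph. They proved the bound $O(nr^2)$ and suggested that the answer is $\Theta(nr)$, as in B\'ezout's theorem. We show that their question is equivalent to the planar $k$-set problem. The answer is $nr$ times the largest number of edges per point in such a graph on $\mu^{\Theta(1)}$ points, where $\mu=(k+1)\min\{1,r/n\}$ and $k\le (n-2)/2$. In particular, the bound $O(nr)$ holds exactly when $\mu$ is bounded. Together with a recent theorem of Gu, this also shows that $O(nr^{1+\eps})$ always holds.

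We also study point sets that lie on a curve of degree $r$. For large $n$, the maximum number of halving edges of such a set is $nr^{1+o(1)}$, and it is not $O(nr)$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane in \emph{general position}, by which we mean that no three are collinear and no two lie on a vertical line. A \emph{$k$-set} of $S$ is a subset of size $k$ cut off by a line. The \emph{$k$-edge graph} $G_k=(S,E_k)$ consists of the segments between two points of $S$ whose line has exactly $k$ points of $S$ strictly below it. For $k=(n-2)/2$ these are the \emph{halving edges}. The $k$-set problem amounts to estimating the nondecreasing function
\[
\psi(x)=\max\bigl\{\,|E_k|/|S| \;:\; 2\le |S|\le \max\{x,2\},\ 0\le k\le |S|-2\,\bigr\}\ \ge\ 1/2 .
\]

The first bounds are due to Lov\'asz \cite{Lov} and to Erd\H{o}s, Lov\'asz, Simmons and Straus \cite{ELSS}. Dey \cite{Dey} proved that $\psi(x)=O(x^{1/3})$. T\'oth \cite{Toth} proved that, for some $c>0$ and all large $x$,
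\begin{equation}\label{eq:toth}
\psi(x)\ge e^{c\sqrt{\log x}},
\end{equation}
and Nivasch \cite{Niv} simplified the construction. Dey's exponent was lowered in the 2026 preprint \cite{OAI}. In a later preprint, Gu \cite[Theorem 1.3]{Gu} shows that $n$ points have $O_\eps(nk^\eps)$ $k$-sets, so that
\begin{equation}\label{eq:gu}
\psi(x)=O_\eps(x^\eps)\qquad\text{for } x\ge1 \text{ and every }\eps>0 .
\end{equation}

Leroux and Rademacher \cite{LR}, continuing the work of B\'ar\'any and Steiger \cite{BS} on random point sets, proposed to count $k$-edges by polynomial partitioning. This led them to ask for the value of the following quantity. We write $Z(f)$ for the real zero set of $f\in\RR[x,y]$.

\begin{definition}
$X(k,n,r)$ is the largest finite number of points in which an irreducible non-singular curve $Z(f)$ of degree $r$ meets the $k$-edge graph of $n$ points in general position.
\end{definition}

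They proved $X(k,n,r)=O(nr^2)$, and we know of no later improvement. They expected $O(nr)$, because a line meets $G_k$ no more often than it meets a curve of degree $n$. They showed that this bound would lower their estimate for the expected number of halving edges of a distribution with a density from $O(n^{5/4})$ to $O(n^{7/6})$, and would give a new proof of Dey's bound for halving edges.

\section*{Main results}
\begin{itemize}
\item \textbf{Intersections with an algebraic curve.} We determine $X(k,n,r)$ in terms of $\psi$, up to constant factors and a polynomial change in the argument of $\psi$ (Theorem \ref{thm:main}). The bound $O(nr)$ is false, and we find the exact range of parameters in which it holds. By \eqref{eq:gu} it is true up to a factor $r^\eps$ (Corollary \ref{cor:main}).
\item \textbf{Points on an algebraic curve.} We obtain bounds of the same form for the number of halving edges of a large set contained in a curve of degree $r$ (Theorem \ref{thm:oncurve}).
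\end{itemize}
We do not improve the known bounds on $\psi$ itself. The proofs of the two theorems do not use \eqref{eq:gu}. Throughout, $c$ and $C$ denote positive absolute constants.

\subsection{Intersections with an algebraic curve}

A reflection exchanges $k$ and $n-2-k$, so we may assume $k\le(n-2)/2$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $0\le k\le (n-2)/2$, and put $\mu=(k+1)\min\{1,r/n\}$. Then
\[
c\,nr\,\psi\bigl(\mu^{1/2}\bigr)\ \le\ X(k,n,r)\ \le\ C\,nr\,\psi\bigl((3+4\mu)^6\bigr).
\]
The upper bound also holds for reducible and singular curves.
\end{theorem}

Since $\mu\le r$, substituting \eqref{eq:toth} and \eqref{eq:gu} gives the following. Only part (iii) uses \eqref{eq:gu}.

\begin{corollary}\label{cor:main}
With the notation of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] $X(k,n,r)\ge nr\,e^{c\sqrt{\log\mu}}$ when $\mu$ is large.
\item[(ii)] The bound $X(k,n,r)=O(nr)$ holds on a set of triples $(k,n,r)$ if and only if $\mu$ is bounded on that set.
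\item[(iii)] $X(k,n,r)=O_\eps\bigl(nr(1+\mu)^\eps\bigr)=O_\eps(nr^{1+\eps})$ for every $\eps>0$.
\end{enumerate}
\end{corollary}

The upper bound is proved in Section \ref{sec:upper}. As in \cite{LR}, we cut the curve into $O(r^2)$ convex and concave arcs and the graph into convex and concave chains. The bound $O(nr^2)$ allows every chain to meet every arc. Our main tool, Lemma \ref{lem:bezout}, shows that only $O(r)$ intersections need to be charged to a chain whose slopes lie in a suitable interval. A number of such intervals polynomial in $1+\mu$ suffices, and a sampling argument expresses the cost of cutting the chains accordingly in terms of $\psi$.

\subsection{Points on an algebraic curve}

For even $n$, let $H(n,r)$ be the largest number of halving edges of $n$ points in general position on an irreducible non-singular curve of degree $r$.

\begin{theorem}\label{thm:oncurve}
For every $r\ge2$ and every even $n$ that is large enough in terms of $r$,
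\[
c\,nr\,\psi\bigl(r^{1/2}/2\bigr)\ \le\ H(n,r)\ \le\ C\,nr\,\psi\bigl((3+2r)^6\bigr).
\]
\end{theorem}

By \eqref{eq:toth} and \eqref{eq:gu}, for such $n$ the ratio $H(n,r)/(nr)$ tends to infinity with $r$, but more slowly than any power of $r$.

Polynomial partitioning needs only a bound on the number of edges that join different components of $\RR^2\setminus Z(f)$. Theorem \ref{thm:oncurve} shows that this smaller number is not $O(nr)$ either. Indeed, push each point of an extremal set slightly off the curve, to a random side. On average, $f$ then has opposite signs at the two ends of half of the halving edges.

Both lower bounds are proved in Section \ref{sec:lower}.

\section{Bounding the number of intersections}\label{sec:upper}

We prove a slightly stronger statement, which counts a point once for each edge through it.

\begin{proposition}\label{prop:upper}
Let $k,n,r,\mu$ be as in Theorem \ref{thm:main}, let $S$ be a set of $n$ points in general position, and let $f\neq0$ have degree at most $r$. The number of pairs $(e,z)$ with $e\in E_k$, $e\not\subset Z(f)$ and $z\in e\cap Z(f)$ is at most $Cnr\,\psi((3+4\mu)^6)$.
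\end{proposition}

This contains the upper bound of Theorem \ref{thm:main}. Taking $z$ to be an endpoint of $e$ gives the upper bound of Theorem \ref{thm:oncurve}, where $\mu\le r/2$.

A \emph{crossing} is a pair $(e,z)$ where $z$ is an interior point of the edge $e$ and a simple zero of the restriction of $f$ to $e$. Crossings survive small perturbations of $f$ and of $S$. Call $f$ \emph{generic} if it defines a smooth complex projective curve of degree $r$ and has a nonzero coefficient of $y^r$. Generic polynomials are irreducible, and they form a dense open subset of the real polynomials of degree at most $r$.

\subsection{Convex/concave chains}

Call $S$ \emph{generic} if it is in general position and the lines it spans have distinct slopes. Every other real number is an \emph{admissible} slope. Put $h_\theta(x,y)=y-\theta x$. For admissible $\theta$, let $M_j(\theta)$ consist of the $j$ points of $S$ with the smallest values of $h_\theta$. As $\theta$ increases, $M_{k+1}(\theta)$ changes exactly at the slopes of the edges of $G_k$. At such a slope the left endpoint of the edge leaves the set and the right endpoint enters it.

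A \emph{window} is a nondegenerate compact interval with admissible endpoints. A point is \emph{active} at rank $j$ in a window $I$ if it belongs to $M_j(\theta)$ for some, but not all, admissible $\theta\in I$. A \emph{slab} is a closed region between two vertical lines that avoid $S$. For a slab $\sigma$, let $a_\sigma(I)$ be the number of points of $S\cap\sigma$ that are active at rank $k+1$ in $I$. Let $b_\sigma(I)$ be the number of times that edges of $G_k$ with slope in $I$ cross the boundary lines of $\sigma$.

The next lemma is a local form of the chain decompositions of \cite{AACS} and \cite[Lemma 9.10]{HP}. The language of activity and tokens follows \cite{OAI}.

\begin{lemma}\label{lem:chains}
Let $S$ be generic. The edges of $G_k$ with slope in a window $I$ can be partitioned into convex chains, and also into concave chains, so that at most $a_\sigma(I)+b_\sigma(I)$ of all these chains meet a given slab $\sigma$. A vertical line that avoids $S$ crosses at most $k+1$ edges of $G_k$.
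\end{lemma}

\begin{proof}
At the left end of $I$, put a black token on each point of $M_{k+1}$ and a white token on each other point. When $\theta$ passes the slope of an edge, swap the tokens at its ends. Black tokens move right along edges of increasing slope, so they trace convex chains. White tokens move left and trace concave chains. The chains start at distinct active points. A black chain that meets $\sigma$ either starts in $\sigma$ or crosses its left boundary, and a white one either starts in $\sigma$ or crosses its right boundary. For the last claim, take a window containing the slopes of all edges. Each of the $k+1$ black tokens crosses the line at most once.
\end{proof}

\subsection{The total activity of disjoint windows}

Gu \cite[Theorem 1.4]{Gu} proves a packing theorem which bounds the sum in the next lemma by $O_\eps(nm^\eps)$. We need a bound in terms of $\psi$.

\begin{lemma}\label{lem:activity}
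Let $S$ be a generic set of $n$ points, let $0\le j\le n$, and let $I_1,\dots,I_m$ be disjoint windows. If $a_i$ points are active at rank $j$ in $I_i$, then
$\sum_i a_i\le Cn\,\psi(\min\{n,m^3\})$.
\end{lemma}

\begin{proof}
A point active in $I_i$ is an endpoint of an edge of $G_{j-1}$ with slope in $I_i$. Hence
\begin{equation}\label{eq:trivial}
\textstyle\sum_i a_i\le 2n\,\psi(n).
\end{equation}
The case $m=1$ is trivial, so we may assume that $m\ge2$ and $n>N:=m^3$. Choose a finite set $\Theta$ of admissible slopes that contains the endpoints of the windows and, for each point active in a window, two slopes in that window witnessing this.

Draw $q_1,\dots,q_N$ independently and uniformly from $S$. For $\theta\in\Theta$ let $\kappa(\theta)$ be the number of indices $l$ with $q_l\in M_j(\theta)$, and let $j_-$ and $j_+$ be the minimum and maximum of $\kappa$. The sets $M_j(\theta)$ are cut off by halfplanes and all have probability $j/n$. The uniform convergence theorem \cite{VC} says that the largest error of the empirical measure over all halfplanes has expectation $O(\sqrt{\log N/N})$. Therefore $\mathbb E(j_+-j_-)=O(\sqrt{N\log N})$.

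Perturb the sample to a generic set of $N$ distinct points $q'_l$ for which all of $\Theta$ is admissible. Write $M'$ for its sets of lowest points. If the perturbation is small, then
\[
M'_{j_-}(\theta)\subseteq\{q'_l: q_l\in M_j(\theta)\}\subseteq M'_{j_+}(\theta)\qquad(\theta\in\Theta).
\]
Suppose that $q_l$ is active in $I_i$. Then $q'_l$ lies in $M'_{j_+}$ at some slope of $I_i$, and outside $M'_{j_-}$ at another. So either $q'_l$ is active in $I_i$ at one of the ranks $j_\pm$, or it is one of at most $j_+-j_-$ points that stay in $M'_{j_+}\setminus M'_{j_-}$ throughout $I_i$. Sum over $i$, apply \eqref{eq:trivial} to the sample at both ranks, and take expectations:
\[
\frac Nn\sum_i a_i\le 4N\psi(N)+O\bigl(m\sqrt{N\log N}\bigr)=O\bigl(N\psi(N)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slab}
Let $S$ be generic and let $\sigma$ be a slab containing at most $k+1$ points of $S$. For disjoint windows $I_1,\dots,I_m$,
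\[
\sum_i\bigl(a_\sigma(I_i)+b_\sigma(I_i)\bigr)\le C(k+1)\,\psi\bigl(\min\{3(k+1),m^3\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the sets of slopes of the edges that cross the left and the right boundary of $\sigma$. By Lemma \ref{lem:chains} each has at most $k+1$ elements, so $\sum_i b_\sigma(I_i)\le2(k+1)$.

Let $P=S\cap\sigma$, and choose $\Theta$ as in the previous proof. Take $t$ large and add to $P$ the point $(-t,-st)$ for each $s\in L$ and the point $(t,st)$ for each $s\in R$. The values of $h_\theta$ at these points are $(\theta-s)t$ and $(s-\theta)t$. Thus at each $\theta\in\Theta$ every new point is either lower or higher than all of $P$, and the number of lower ones is
\[
|L|-|L\cap(-\infty,\theta)|+|R\cap(-\infty,\theta)| .
\]
Counting the black tokens that enter and leave $\sigma$, we also have, for some constant $j_0$,
\[
|M_{k+1}(\theta)\cap P|=j_0+|L\cap(-\infty,\theta)|-|R\cap(-\infty,\theta)| .
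\]
So for every $\theta\in\Theta$, the lowest $j_0+|L|$ points of the enlarged set meet $P$ in exactly $M_{k+1}(\theta)\cap P$. This remains true after a small perturbation that makes the set generic and all of $\Theta$ admissible. Every point counted by $a_\sigma(I_i)$ is therefore active in $I_i$ at rank $j_0+|L|$ in a set of at most $3(k+1)$ points. Apply Lemma \ref{lem:activity} to this set.
\end{proof}

\subsection{Intersecting an algebraic curve with a chain of nearly constant slope}

Let $f$ be generic of degree $r\ge2$. Call a point of $Z(f)$ \emph{special} if it is an inflection point or has a vertical tangent. There are at most $3r(r-2)$ points of the first kind \cite[Proposition 3.33]{Kir} and, by B\'ezout's theorem, at most $r(r-1)$ of the second. So there are fewer than $4r^2$ special points.

Let $\sigma$ be a slab with no special point on its boundary, and let $Y=Z(f)\cap\sigma$. This is a smooth $1$-manifold with at most $2r$ boundary points. It is compact because $y^r$ occurs in $f$. The \emph{break points} of $Y$ are its special points and its boundary points. If there are $\phi$ of them, then removing them leaves at most $\phi$ open \emph{arcs}. Each arc is the graph of a function with nonvanishing second derivative, and we call it \emph{convex} or \emph{concave} accordingly.

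For an arc $\alpha$ and a slope $\theta$ attained on it, let $\beta_\alpha(\theta)$ be the value of $h_\theta$ at the point of $\alpha$ with tangent slope $\theta$. The derivative $\beta_\alpha'(\theta)$ is minus the $x$-coordinate of that point. Hence $\beta_\alpha$ is strictly convex for a concave arc and strictly concave for a convex arc. It follows that \emph{a concave arc and a convex arc have at most two common tangents}.

\begin{lemma}\label{lem:bezout}
Let $I$ be a nondegenerate compact interval such that
\begin{enumerate}
\item[(a)] at most $r$ break points have tangent slope in $I$, and
\item[(b)] at most $r^2$ pairs of a concave and a convex arc have a common tangent with slope in $I$.
\end{enumerate}
Let $Y^\cup$ and $Y^\cap$ be the sets of points with tangent slope in $I$ on the convex and on the concave arcs, respectively. Let $\gamma:\RR\to\RR$ be a function all of whose chords have slope in $I$. If $\gamma$ is convex, its graph meets $Y\setminus Y^\cup$ in at most $47r$ points. If $\gamma$ is concave, its graph meets $Y\setminus Y^\cap$ in at most $47r$ points.
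\end{lemma}

\begin{proof}
By symmetry we may assume that $\gamma$ is convex. Fix $\theta^*$ in the interior of $I$.

\emph{Decomposing $Y$.} The points of an arc with tangent slope in $I$ form a connected piece, if there are any. If the slopes on this piece fill $I$, we call it a \emph{cap} (on a concave arc) or a \emph{cup} (on a convex arc). Otherwise we call it a \emph{stub}. An arc containing a stub ends at a break point with slope in $I$, so by (a) there are at most $2r$ stubs. For a cap or cup $u$ we write $\beta_u$ for the function of its arc. For $\theta\in I$, the number $\beta_u(\theta)$ is the maximum of $h_\theta$ on a cap and the minimum on a cup.

Remove from $Y$ all points with tangent slope in $I$, and call the closures of the remaining components \emph{steep pieces}. Along the interior of a steep piece the derivative of $h_\theta$ is nonzero for every $\theta\in I$, so its sign does not depend on $\theta$. The piece therefore runs from a \emph{lower end} to an \emph{upper end}, with all these functions strictly increasing. For any two points, the change in $y-\gamma(x)$ equals the change in $h_\theta$ for some $\theta\in I$, namely the slope of the corresponding chord of $\gamma$ (or any $\theta$, if the $x$-coordinates agree). Thus
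\begin{equation}\label{eq:steep}
y-\gamma(x)\text{ is strictly increasing along every steep piece.}
\end{equation}
When we enter a cap from either endpoint, $h_{\theta^*}$ has positive derivative. So each endpoint of a cap is the upper end of a steep piece. Likewise each endpoint of a cup is a lower end. Call a steep piece \emph{regular} if it runs from a cup to a cap. Any other steep piece ends at a stub, at a break point with slope in $I$, or on the boundary of $\sigma$. So at most $4r+2r+2r=8r$ steep pieces are irregular.

\emph{Comparing $\gamma$ with a line.} Call a cap \emph{high} if it has a point on or above the graph of $\gamma$. Call a cup \emph{low} if it has a point on or below the graph. A regular piece is \emph{straddling} if its cap is high and its cup is low. We claim that there are at most $6r$ straddling pieces.

Let $u$ be a high cap and $w$ a low cup. Take $(x,y)\in u$ with $y\ge\gamma(x)$ and $(x',y')\in w$ with $y'\le\gamma(x')$. Choose $\theta\in I$ with $\gamma(x)-\theta x=\gamma(x')-\theta x'$. Then
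\[
\beta_u(\theta)\ge y-\theta x\ge y'-\theta x'\ge\beta_w(\theta).
\]
If $\beta_u(\theta^*)<\beta_w(\theta^*)$, then by continuity $u$ and $w$ have a common tangent with slope in $I$. By (b), this inequality holds for at most $r^2$ pairs of a high cap and a low cup.

If there are at most $r$ high caps, the claim is clear. Otherwise let $b$ be the $(r+1)$st smallest of the numbers $\beta_u(\theta^*)$ over the high caps. At most $r$ high caps have $\beta_u(\theta^*)<b$. At least $r+1$ have $\beta_u(\theta^*)\le b$, so fewer than $r$ low cups have $\beta_w(\theta^*)>b$. At most $4r$ steep pieces end at these exceptional caps and cups.

Every other straddling piece satisfies $\beta_w(\theta^*)\le b\le\beta_u(\theta^*)$. Extend it into its cup and its cap as far as the points of slope $\theta^*$. The extended piece meets the line $h_{\theta^*}=b$. This line has at most $r$ points on $Z(f)$, and each lies on at most two extended pieces. This accounts for at most $2r$ further pieces and proves the claim.

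\emph{Counting.} At most $14r$ steep pieces are irregular or straddling. By \eqref{eq:steep}, a steep piece meets the graph of $\gamma$ at most once, and a regular piece that meets it is straddling. So the steep pieces contribute at most $14r$ points.

On a cap or a concave stub, $y-\gamma(x)$ is a strictly concave function of $x$ and has at most two zeros. So the concave stubs contribute at most $4r$ points. The break points with slope in $I$ contribute at most $r$.

Finally, a cap that meets the graph is high, and by concavity one of its endpoints is on or below the graph. By \eqref{eq:steep}, the steep piece with that upper end is irregular or straddling. Hence at most $14r$ caps meet the graph, in at most $28r$ points. The total is $14r+4r+r+28r=47r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

\begin{proof}
Let $(e,z)$ be one of the pairs to be counted. For all small $\delta>0$, one of $f+\delta$ and $f-\delta$ has a crossing with $e$ near $z$. At the cost of a factor $2$ it is therefore enough to count crossings. By a further perturbation we may assume that $f$ is generic of degree $r$.

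Let $t=\lceil n/(k+1)\rceil$. Cover the convex hull of $S$ by $O(t)$ slabs with no special point on their boundaries, so that each contains at most $k+1$ points of $S$ and at most $4r^2/t+r$ special points. This can be done greedily, since a vertical line contains at most $r$ special points. Each slab then has at most $\lambda r$ break points, where
\[
\lambda=3+4(k+1)r/n .
\]

Fix a slab $\sigma$. List in increasing order, with multiplicity, the finite tangent slopes at its break points, and mark every $r$th entry. In the same way, list the slopes of the common tangents of all pairs of a concave and a convex arc, and mark every $r^2$th entry. The second list has length at most $(\lambda r)^2/2$. The marked slopes cut $\RR$ into
\[
m\le \lambda+\lambda^2/2+1\le\lambda^2
\]
open intervals. Every nondegenerate compact subinterval of one of them satisfies (a) and (b).

After doing this for all slabs, perturb $S$ so that it is generic and all marked slopes are admissible. For each slab $\sigma$ we can now choose disjoint windows $I_1,\dots,I_m$ that satisfy (a) and (b) and together contain the slopes of all edges.

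Consider the crossings $(e,z)$ with $z\in\sigma$ and with the slope of $e$ in $I_i$. Charge such a crossing to the concave chain of $e$ from Lemma \ref{lem:chains} if $z\in Y^\cup$, and to the convex chain of $e$ otherwise. Prolonging the first and last edges of a chain gives a function to which Lemma \ref{lem:bezout} applies. So each chain that meets $\sigma$ is charged at most $47r$ times. By Lemmas \ref{lem:chains} and \ref{lem:slab}, the number of crossings in $\sigma$ is at most
\[
47r\sum_i\bigl(a_\sigma(I_i)+b_\sigma(I_i)\bigr)\le Cr(k+1)\,\psi\bigl(\min\{3(k+1),\lambda^6\}\bigr).
\]
If $r\le n$ then $\lambda=3+4\mu$, and if $r>n$ then $k+1=\mu$. In both cases the argument of $\psi$ is at most $(3+4\mu)^6$. Summing over the $O(n/(k+1))$ slabs completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

A \emph{$k$-system} is a finite point set $T$ together with a set $E$ of non-vertical segments between its points, such that the line of each segment contains exactly two points of $T$ and has exactly $k$ points of $T$ below it. General position is not required. A small perturbation of a $k$-system is a $k$-system, and in general position $E\subseteq E_k$.

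\subsection{Interpolation along lines}

Both constructions use the fact that a curve of degree $r$ can have a constant fraction of its intersections with each of $r/2$ lines at prescribed points.

\begin{lemma}\label{lem:interp}
Let $\ell_1,\dots,\ell_N$ be distinct non-vertical lines. For each $i$, let $Q_i\subset\ell_i$ be a set of $s$ points that lie on none of the other lines. There is a polynomial of degree at most $N-1+s$ whose restriction to each $\ell_i$ has a simple zero at every point of $Q_i$.
\end{lemma}

\begin{proof}
Let $g_i=0$ be a linear equation of $\ell_i$, and take
\[
f=\sum_{i=1}^N\ \prod_{q\in Q_i}(x-x_q)\prod_{j\ne i}g_j .
\]
All terms but the $i$th vanish on $\ell_i$, and the $i$th has the required zeros.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

\begin{proof}
It is enough to find $n$ points and a polynomial of degree at most $r$ with many crossings. A small perturbation makes the polynomial generic and nonzero at the finitely many points where two edges meet. The crossings then occur at distinct points.

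First let $\mu<4$, so that $\psi(\mu^{1/2})=1/2$. Take $n$ points on the parabola $y=x^2$. They have $n-k-1\ge n/2$ edges in $G_k$. For small $\delta>0$, each of the parabolas $y=x^2+j\delta$ with $1\le j\le\lfloor r/2\rfloor$ crosses every edge twice. This gives at least $nr/3$ crossings.

Now let $\mu\ge4$. Choose a $k_0$-system in general position with $n_0\le\mu^{1/2}$ points and $N_0=n_0\psi(\mu^{1/2})$ segments. Put
\[
t=\Bigl\lfloor\frac{n}{2(k+1)}\Bigr\rfloor\ge1,\qquad m=\Bigl\lfloor\frac{k+1}{n_0}\Bigr\rfloor\ge1 .
\]
We use the standard device of placing flat copies along a convex curve (see \cite{EW,Toth}). Take the images of the system under
\[
(x,y)\mapsto(i+\delta x,\ i^2+2i\delta x+\delta^2y),\qquad i=1,\dots,t .
\]
As $\delta\to0$, the $i$th copy shrinks to $(i,i^2)$ and its lines tend to the tangent of $y=x^2$ there. So for small $\delta$ they pass below all other copies, and the union is a $k_0$-system. Perturb it to be generic. It has $tN_0\le t\mu/2\le r/4$ segments, which we call \emph{old}. By Lemma \ref{lem:interp}, some $f$ of degree at most $r$ has at least $r/2$ crossings with each old segment.

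Replace every point by a tiny cluster of $m$ points, keeping the set generic. Let $pq$ be an old segment with $p$ on the left. Let $\theta$ run through a window of the old set that contains the slope of $pq$ and no other slope spanned by that set. Throughout the window, $M_{m(k_0+1)}(\theta)$ consists of the $k_0$ clusters below $pq$ and of $m$ points from the clusters of $p$ and $q$. These $m$ points form the cluster of $p$ at the start and the cluster of $q$ at the end. So at least $m$ edges of $G_{m(k_0+1)-1}$ join the two clusters. If the clusters are small enough, each of these edges has at least $r/2$ crossings.

Add $k+1-m(k_0+1)\ge0$ points below the lines of all these edges, which makes them edges of $G_k$. We have now used at most $(t+1)(k+1)\le n$ points. Add the remaining points above all these lines, in general position. Since $t\ge n/(4(k+1))$ and $mn_0\ge(k+1)/2$, the number of crossings is at least
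\[
tN_0m\cdot\frac r2\ge\frac{nr}{16}\,\psi(\mu^{1/2}).\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:oncurve}}

The next lemma subdivides all the segments of a system while adding relatively few points. It is a variant of the recursive step of T\'oth \cite{Toth} and Nivasch \cite{Niv}. It is simpler than theirs because we do not need to keep the system small.

\begin{lemma}\label{lem:double}
Let $(T,E)$ be a $k$-system with $N$ segments, such that no midpoint of a segment lies on the line of another. For every integer $a\ge N$ there is an $(a(k+1)-1)$-system with $a|T|+N$ points and at least $2N(a-N)$ segments. Its points are arbitrarily small vertical shifts of the points of $T$ and of the midpoints. Each of its segments joins a shift of the midpoint of some $e\in E$ to a shift of an endpoint of $e$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Replace each $p\in T$ by the points $p+(0,i\delta)$ with $1\le i\le a$. For $e=pq\in E$, let $\nu_e<N$ be the number of midpoints of other segments below its line, and put $u=a-\nu_e$. Add the point
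\[
z_e=\tfrac12(p+q)+\bigl(0,\tfrac12(u+\tfrac12)\delta\bigr).
\]
For $1\le i\le u$, the line through $p+(0,i\delta)$ and $z_e$ passes through $q+(0,(u-i+\frac12)\delta)$. It contains no third point of the new set, and the number of points below it is
\[
(i-1)+(u-i)+ak+\nu_e=a(k+1)-1 .
\]
The same holds with $p$ and $q$ exchanged. So $e$ gives $2u\ge2(a-N)$ new segments.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:oncurve}]
Any $n$ points in general position have at least $n/2$ halving edges, so we may assume $r\ge16$. Choose a system in general position with $n_0\le r^{1/2}/2$ points and $N_0=n_0\psi(r^{1/2}/2)$ segments. We call these the \emph{base} points and segments. Note that $n_0,N_0\le r/8$. Choose $J$ with $r/4<2^J\le r/2$. The \emph{nodes} of a base segment are its endpoints and the points that divide it into $2^J$ equal parts. After a perturbation, the only nodes on the line of a base segment are its own.

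\emph{Subdividing.} Apply Lemma \ref{lem:double} $J$ times. Before each application, make a tiny generic vertical perturbation so that the hypothesis on midpoints holds. As $a\to\infty$, the factor by which a step multiplies the ratio of segments to points is at least $2-o(1)$. Fix large values of $a$ in the first $J-1$ steps. If $n$ is large, we can choose the last value so that the final system $(T,E)$ satisfies
\[
\frac n4\le|T|\le\frac n2,\qquad |E|\ge2^{J-1}\frac{N_0}{n_0}|T|\ge\frac{nr}{32}\,\psi(r^{1/2}/2).
\]
Every point of $T$ is a vertical shift of a node. Every segment of $E$ joins shifts of two consecutive nodes of one base segment $e$. We keep all shifts so small that the line of this segment has the shifts of each node outside $e$ on the same side as the line of $e$ has that node.

\emph{Moving the points onto a curve.} Let $f$ be given by Lemma \ref{lem:interp} for the lines of the base segments and their interior nodes. Multiply $f$ by the equations of the $n_0$ vertical lines through the base points, and let $F$ be the square-free part of the product. Then $\deg F\le N_0+2^J+n_0\le r$. Through each interior node, $Z(F)$ contains a smooth arc transversal to the base segment.

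For small $\eta>0$, move each point $z+(0,s)$ of $T$, where $z$ is its node, as follows. If $z$ is a base point, move it to $z+(0,\eta s)$. Otherwise move it to the point of the arc through $z$ whose height above the line of the base segment is $\eta s$. All points now lie on $Z(F)$.

We check that this is still a system. Let $e$ be a base segment with line $y=\ell(x)$. The affine map
\[
(x,y)\mapsto\bigl(x,\ \ell(x)+(y-\ell(x))/\eta\bigr)
\]
preserves the relation of lying below a line. As $\eta\to0$, the images of the moved points at the nodes of $e$ tend to their positions before the move. So for small $\eta$, the lines belonging to $e$ have the same such points below them as before, and contain no third one. These lines also tend to the line of $e$, so the points at all other nodes keep their sides.

\emph{Completing the set.} Since $|T|\le n/2$, we can add points far up and far down on one of the vertical lines in $Z(F)$, so that there are $n$ points and each line of the system has $(n-2)/2$ below it. As $F$ is square-free, it has finitely many singular points. Slide the points slightly along $Z(F)$ to avoid them. Then every generic polynomial $\tilde F$ of degree $r$ close enough to $F$ has an arc of zeros close to each point. The curve $Z(\tilde F)$ meets every line in a finite set, so we can move the points onto these arcs one at a time, in general position. All segments of $E$ are now halving edges.
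\end{proof}

\section{Conclusion and open questions}

Theorem \ref{thm:main} shows that any bound for the excess of $X(k,n,r)$ over $nr$ is also a bound for the $k$-set problem, and conversely. Three questions remain.

\begin{itemize}
\item \textbf{The argument of $\psi$.} Our bounds involve $\psi(\mu^{1/2})$ and $\psi((3+4\mu)^6)$. Is $X(k,n,r)=\Theta(nr\,\psi(\mu^{1+o(1)}))$?
\item \textbf{Small sets on a curve.} For fixed $n$ we have $H(n,r)\le n\psi(n)$, so some lower bound on $n$ is necessary in Theorem \ref{thm:oncurve}. How large must $n$ be before $H(n,r)$ exceeds $nr$?
\item \textbf{Higher dimensions.} Does a curve of degree $r$ in $\RR^d$ cross the $k$-facets of $n$ points $O(n^{d-1}r^{1+\eps})$ times? Lemma \ref{lem:bezout} has a natural statement for hypersurfaces of nearly constant normal direction, but we have no substitute for Lemma \ref{lem:chains}.
\end{itemize}

\end{document}
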